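\documentclass[11pt,amsmath,amssymb,prd,nofootinbib]{revtex4-2}

\begin{document}

\title{Exact tree-level $e^+e^-\to l^+l^-$ scattering with a magnetic field, Lorentz violation and EDM, and new limits for the muon and the tau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $e^+e^-\to l^+l^-$ is studied in a uniform magnetic field for leptons with a Lorentz-violating coefficient $d_{33}$ and an electric dipole moment (EDM). The tree-level cross section is obtained for arbitrary Landau levels and to all orders in both parameters. Elementary closed forms are given for the lowest level at any field strength, and for the sum over all final levels in the weak-field limit. They correct the existing lowest-level result. The same coefficient makes cosmic-ray nuclei radiate lepton pairs. If nuclei and photons propagate conventionally, the observed cosmic rays imply $|d_{33}|<2.0\times10^{-17}$ for the muon and $|d_{33}|<4.6\times10^{-15}$ for the tau. Comparable two-sided limits hold for all nine symmetric traceless components of $d_{\mu\nu}$.
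\end{abstract}

\maketitle

\section{Introduction}

In the Standard-Model Extension, Lorentz violation (LV) is described by constant tensors coupled to the known fields \cite{sme}. The spin-dependent tensor $d_{\mu\nu}$ is well constrained for the electron \cite{tables}. Much less is known for the muon and the tau, a gap emphasized in Ref.~\cite{su2}.

One proposed probe is $e^+e^-\to l^+l^-$ in a strong magnetic field. This reaction was treated in the lowest Landau level (LLL) in Ref.~\cite{tiwari}, and a lepton EDM of LV origin \cite{haghighat} was added in Ref.~\cite{sis}. The closest work is that of Cabral and Santos \cite{cs}. They included $d_{33}$ in the vertices and, to first order, in the spinors, and computed a center-of-mass cross section with all four particles in the LLL. From assumed EDM values at 1 TeV they estimated $d^{(\mu)}_{33}<6.65\times10^{-12}$ and $d^{(\tau)}_{33}<7.6\times10^{-6}$. Without LV and EDM, more complete treatments of strong-field processes are available \cite{kt,hty,kiuru}. The first-order effect of the spin-independent tensor $c_{\mu\nu}$ on the reaction in vacuum has also been computed recently \cite{ctree}.

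A second source of information is the stability of energetic particles \cite{cg}. Cosmic rays bound isotropic differences of limiting speeds \cite{gm}. The absence of photon decay gave one-sided limits on $c_{\mu\nu}$ of order $10^{-11}$ for the muon and $10^{-8}$ for the tau \cite{altschul}. Escobar, Noordmans and Potting \cite{enp} used the emission of tau pairs by cosmic rays to bound the CPT-odd coefficient $b_\mu$. We borrow that idea for $d_{\mu\nu}$.

Here the model of Ref.~\cite{cs} is solved without expanding in $d_{33}$ or in the EDM, and without restricting the Landau levels or the longitudinal momentum. The cross section is Eq.~(\ref{master}), with the closed forms (\ref{lll}) and (\ref{R}). We find that the term linear in $d_{33}$ reported in Ref.~\cite{cs} is absent. We also find that the LLL supplies a negligible part of the rate at the energies considered there. The estimates quoted above are replaced by limits that are stronger by five and nine orders of magnitude.

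The plan is the following. Section~\ref{sedm} introduces the EDM and the photon vertex, and Sec.~\ref{sdirac} solves the Dirac equation. The cross section is calculated in Sec.~\ref{sscat} and the limits are derived in Sec.~\ref{slim}. Section~\ref{sconc} contains the conclusions.

\section{Electromagnetic vertex and EDM}\label{sedm}

This section fixes the model and its coupling to photons. A lepton of charge $-e$, mass $m$ and EDM $e\varrho$ is described by
\begin{equation}
\mathcal L=\bar\psi\left[i(\gamma^\mu+d^{\nu\mu}\gamma_5\gamma_\nu)(\partial_\mu-ieA_\mu)-m\right]\psi-\frac i2\,e\varrho\,\bar\psi\sigma^{\mu\nu}\gamma_5\psi F_{\mu\nu}.\label{lag}
\end{equation}
Until Sec.~\ref{slim}, the only nonzero LV component is $d_{33}\equiv d$, with $|d|<1$. Each flavor has its own $m$, $d$ and $\varrho$.

We keep $\varrho$ independent of $d$. The $d_{33}$ operator is odd under both C and P, and is therefore CP even \cite{klp}. The dipole operator is CP odd, and it stays so when multiplied by an even function of the momentum. Thus QED loops with $d_{33}$ insertions cannot generate it. For this reason the relation $\varrho\propto d_{33}p_z^2$, on which the estimates of Ref.~\cite{cs} rest, is not used.

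With $\vec\pi=-i\vec\nabla+e\vec A$, $\vec\alpha=\gamma^0\vec\gamma$ and $\vec\Sigma=\gamma_5\vec\alpha$, the one-particle Hamiltonian is
\begin{equation}
H=\vec\alpha\cdot\vec\pi+\gamma^0m+d\,\Sigma_3\pi_z-eA^0-e\varrho\,\gamma^0\left(\vec\Sigma\cdot\vec E+i\vec\alpha\cdot\vec B\right).\label{ham}
\end{equation}
A wave $\varepsilon^\mu e^{-iq\cdot x}$ added to the potential, with $q^\mu=(\omega,\vec q\,)$, changes $H$ by $-e\varepsilon_\mu\Gamma^\mu e^{-iq\cdot x}$, where
\begin{equation}
\Gamma^0=1-i\varrho\,\gamma^0\vec\Sigma\cdot\vec q,\qquad
\vec\Gamma=\vec\alpha+d\,\Sigma_3\hat z-i\varrho\,\omega\gamma^0\vec\Sigma+\varrho\,\gamma^0\vec\alpha\times\vec q.\label{vertex}
\end{equation}
These matrices satisfy $q_\mu\Gamma^\mu e^{i\vec q\cdot\vec x}=\omega e^{i\vec q\cdot\vec x}-[H,e^{i\vec q\cdot\vec x}]$. The current is therefore conserved between exact eigenstates whose energies differ by $\omega$.

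\section{The Dirac field}\label{sdirac}

We now find those eigenstates for the external field $\vec B=B\hat z$, with $eB>0$.

\subsection{Particle and antiparticle solutions}

Let $\sigma_i$ and $\tau_i$ be two commuting sets of Pauli matrices, and choose
\begin{equation}
\alpha_{1,2}=\sigma_{1,2},\qquad\alpha_3=\sigma_3\tau_1,\qquad\gamma^0=\sigma_3\tau_3 .
\end{equation}
Then $\gamma_5=\tau_1$, $\Sigma_3=\sigma_3$ and $-i\gamma^0\alpha_3=\tau_2$.

The operator $a=(\pi_x-i\pi_y)/\sqrt{2eB}$ obeys $[a,a^\dagger]=1$. Denote its number states by $|n\rangle$. On the doublet $(|n-1\rangle\!\uparrow,\;|n\rangle\!\downarrow)$, the operator $\sigma_1\pi_x+\sigma_2\pi_y$ acts as $k\sigma_1$, with $k=\sqrt{2neB}$. For longitudinal momentum $p$ and $n\ge1$, Eq.~(\ref{ham}) reduces to the $4\times4$ matrix
\begin{equation}
h=k\sigma_1+\sigma_3(T+b)+\epsilon\tau_2,\qquad T=p\tau_1+m\tau_3,\quad b=pd,\quad\epsilon=\varrho\,eB.
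\end{equation}
Writing $w=\sqrt{p^2+m^2}$, its square is
\begin{equation}
h^2=k^2+w^2+b^2+\epsilon^2+2N,\qquad N=bT+\epsilon\tau_2(k\sigma_1+b\sigma_3).
\end{equation}
The three terms of $N$ anticommute, so $N^2=\nu^2$ with $\nu^2=b^2w^2+\epsilon^2(k^2+b^2)$. The exact energies are $\pm E_{n\zeta}$, where
\begin{equation}
E_{n\zeta}^2=k^2+w^2+b^2+\epsilon^2+2\zeta\nu,\qquad\zeta=\pm1.\label{spec}
\end{equation}
They never vanish, since $E_{n+}^2E_{n-}^2=(k^2+b^2-w^2-\epsilon^2)^2+4k^2w^2$. The corresponding projectors are
\begin{equation}
P^\pm_{n\zeta}=\frac14\left(1\pm\frac h{E_{n\zeta}}\right)\left(1+\zeta\frac N\nu\right).\label{proj}
\end{equation}
Each has rank one, because $h$, $N$ and $hN$ are traceless. At $\nu=0$ the two values of $\zeta$ are degenerate and any orthonormal basis may be used.

For $\epsilon=0$ the spinors factorize. On an eigenvector of $T$ with eigenvalue $tw$, $t=\pm1$, we have $h=k\sigma_1+W\sigma_3$ with $W=tw+b$. Set $(W,k)=E(\cos\theta,\sin\theta)$. The spin factors for the energies $+E$ and $-E$ are, respectively,
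\begin{equation}
\left(\cos\tfrac\theta2,\ \sin\tfrac\theta2\right),\qquad\left(-\sin\tfrac\theta2,\ \cos\tfrac\theta2\right).\label{spinors}
\end{equation}
In this case the spectrum is the known one for an axial background parallel to the field \cite{fzk}, with that background replaced by $pd$. Its first-order shift is $\pm pd\,w/\sqrt{w^2+k^2}$. This agrees with the shift $\pm pd$ of Ref.~\cite{cs} only for $n=0$.

\subsection{The lowest Landau level}

For $n=0$ only $\sigma_3=-1$ exists. Define $M=\sqrt{m^2+\epsilon^2}$ and the rotated Pauli matrices
\begin{equation}
\tilde\tau_1=-\tau_1,\qquad\tilde\tau_2=\frac{m\tau_2+\epsilon\tau_3}M,\qquad\tilde\tau_3=\frac{\epsilon\tau_2-m\tau_3}M .
\end{equation}
Then $h=p\tilde\tau_1+M\tilde\tau_3-pd$, with eigenvalues $\pm\sqrt{p^2+M^2}-pd$. Consider a particle of momentum $M\sinh\eta_1$ and an antiparticle of momentum $M\sinh\eta_2$. The latter is a hole in the negative-energy state of momentum $-M\sinh\eta_2$. In the standard basis for $\tilde\tau_i$, the normalized spinors are
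\begin{equation}
|+\rangle=\frac{\left(\cosh\frac{\eta_1}2,\ \sinh\frac{\eta_1}2\right)}{\sqrt{\cosh\eta_1}},\qquad
|-\rangle=\frac{\left(\sinh\frac{\eta_2}2,\ \cosh\frac{\eta_2}2\right)}{\sqrt{\cosh\eta_2}}.\label{lllsp}
\end{equation}
They do not depend on $d$. For $n=0$, the symbols $P^\pm$ will denote the projectors on these states.

\section{The scattering}\label{sscat}

This section evaluates one-photon exchange with the exact states. A general formula is derived first and then reduced to closed forms.

\subsection{Arbitrary Landau levels}

Let the pair have total energy $\omega$ and longitudinal momentum $q_z$, and put $s=\omega^2-q_z^2$. It consists of a particle in the state $(n,\zeta,p)$ and a hole in the negative-energy state $(n',\zeta',p-q_z)$. Their relative velocity is $v=|\partial\omega/\partial p|$ at fixed $q_z$.

Write the transverse position as $\vec x_\perp=\vec R+(\pi_y,-\pi_x)/eB$. The guiding center $\vec R$ commutes with $\vec\pi$. By axial symmetry we may evaluate the currents with $\vec q_\perp$ along $x$, so that
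\begin{equation}
e^{i\vec q_\perp\cdot\vec x}=e^{i\vec q_\perp\cdot\vec R}\,e^{\sqrt u(a^\dagger-a)},\qquad u=\frac{q_\perp^2}{2eB}.
\end{equation}
The last factor has the matrix elements
\begin{equation}
I_{nn'}=(-1)^{n-n'}I_{n'n}=\sqrt{\frac{n'!}{n!}}\;u^{(n-n')/2}e^{-u/2}L_{n'}^{n-n'}(u)\qquad(n\ge n'),
\end{equation}
and we set $I_{nn'}=0$ if an index is negative. Splitting Eq.~(\ref{vertex}) into spin blocks gives the reduced vertex
\begin{equation}
\mathcal V^\mu=\begin{pmatrix}\Gamma^\mu_{\uparrow\uparrow}I_{n-1,n'-1}&\Gamma^\mu_{\uparrow\downarrow}I_{n-1,n'}\\[2pt]\Gamma^\mu_{\downarrow\uparrow}I_{n,n'-1}&\Gamma^\mu_{\downarrow\downarrow}I_{nn'}\end{pmatrix}.
\end{equation}
The pair current $J^\mu$ is the matrix element of $\mathcal V^\mu$ between the two spinors. Hence
\begin{equation}
L^{\mu\nu}\equiv J^\mu J^{\nu*}={\rm tr}\left[P^+_{n\zeta}(p)\,\mathcal V^\mu P^-_{n'\zeta'}(p-q_z)\,\mathcal V^{\nu\dagger}\right].\label{tensor}
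\end{equation}

In a large box of transverse area $\mathcal S$ and length $L_z$, the transition amplitude is, up to a phase,
\begin{equation}
\mathcal M=\frac{e^2}{\mathcal SL_z}\sum_{\vec q_\perp}\frac{J_l\cdot J_e^*}{s-q_\perp^2}\,G_l(\vec q_\perp)\,G_e(\vec q_\perp)^*.
\end{equation}
Here $G$ is the matrix element of $e^{i\vec q_\perp\cdot\vec R}$ between guiding-center states. There are $N_\phi=eB\mathcal S/2\pi$ such states, and ${\rm Tr}[e^{i\vec q_\perp\cdot\vec R}e^{-i\vec q\,'_\perp\cdot\vec R}]=N_\phi\delta_{\vec q_\perp,\vec q\,'_\perp}$. Summing over the final centers and averaging over the $N_\phi^2$ initial ones gives
\begin{equation}
\overline{|\mathcal M|^2}=\frac{e^4}{\mathcal SL_z^2}\int\frac{dq_\perp^2}{4\pi}\,\frac{|J_l\cdot J_e^*|^2}{(s-q_\perp^2)^2}.
\end{equation}
In the golden rule, the sum over the final momentum supplies a factor $L_z/v_l$ for each solution of energy conservation. The incident flux is $v_e/(\mathcal SL_z)$. With $\alpha=e^2/4\pi$ we obtain
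\begin{equation}
\boxed{\frac{d\sigma}{dq_\perp^2}=\frac{4\pi\alpha^2}{v_e\,(s-q_\perp^2)^2}\sum_{\rm final}\frac{L_l^{\mu\nu}L_{e\,\nu\mu}}{v_l}}\label{master}
\end{equation}
The sum is finite. It runs over the open channels $(n,\zeta,n',\zeta')$ and over the momenta $p$ that conserve energy. Equation~(\ref{master}) holds for any initial levels and is exact in $B$, $d^{(e)}$, $d^{(l)}$, $\varrho_e$ and $\varrho_l$.

The pole at $q_\perp^2=s$ describes annihilation into a real photon which later converts in the field. Near it the photon width is needed, as in magnetic Bhabha scattering \cite{kt}. Integrated cross sections below refer to the nonresonant range $q_\perp^2\le s/2$. For an incident LLL pair, the remaining range carries a factor $e^{-u}\le e^{-s/4eB}$. This is below $e^{-188}$ for $s\ge4m_\mu^2$ and the field $eB=5.9\times10^{-5}\,{\rm GeV}^2$ of Ref.~\cite{cs}.

\subsection{Strong field: all particles in the lowest level}

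From now on $\varrho_e=0$, as in Ref.~\cite{cs}. In the LLL the electron current has no transverse part, so only $J^0$ and $J^3$ are needed. For either flavor $\Gamma^0=1-i\varrho q_z\tau_3$ and $\Gamma^3=\tilde\tau_1-d-i\varrho\omega\tau_3$.

Put $y=(\eta_1+\eta_2)/2$, $\chi=(\eta_1-\eta_2)/2$ and $\mathcal N=(\cosh\eta_1\cosh\eta_2)^{-1/2}$. The conservation laws read $q_z=2M\sinh y\cosh\chi$ and $\omega+q_zd=2M\cosh y\cosh\chi$. For each flavor $f$ we therefore define
\begin{equation}
s_f=(\omega+q_zd^{(f)})^2-q_z^2=4M_f^2\cosh^2\chi,\qquad\beta_f=\sqrt{1-4M_f^2/s_f}=|\tanh\chi|.\label{sf}
\end{equation}
Using Eq.~(\ref{lllsp}) and $\tau_3=(\epsilon\tilde\tau_2-m\tilde\tau_3)/M$, we find
\begin{equation}
\langle+|-\rangle=\mathcal N\sinh y,\quad\langle+|\tilde\tau_1|-\rangle=\mathcal N\cosh y,\quad\langle+|\tau_3|-\rangle=\frac{\mathcal N}M(m\sinh\chi-i\epsilon\cosh\chi).
\end{equation}
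It follows that $(J^0,J^3)=j\,(q_z,\omega)$, with
\begin{equation}
j=\frac{\mathcal Ne^{-u/2}}{\sqrt{s_f}}\left[1-\frac{\varrho\,\epsilon s_f}{2M^2}-i\varrho m\sinh2\chi\right].
\end{equation}
The relative velocity is $v=\mathcal N^2|\sinh2\chi|=\mathcal N^2s_f\beta_f/2M^2$, so
\begin{equation}
\frac{|j|^2}v=\frac{2K_fe^{-u}}{s_f^2\beta_f},\qquad K_f=m_f^2+\varrho_f^2\left[\left(\frac{s_f}2-eB\right)^2-m_f^2s_f\right].\label{jv}
\end{equation}
We have $|J_l\cdot J_e^*|=s|j_lj_e|$, and there are two final states, $\pm\chi$. Equation~(\ref{master}) becomes
\begin{equation}
\boxed{\frac{d\sigma_{00}}{dq_\perp^2}=\frac{32\pi\alpha^2m_e^2K_l}{s_e^2s_l^2\beta_e\beta_l}\;\frac{s^2\,e^{-q_\perp^2/eB}}{(s-q_\perp^2)^2}}\label{lll}
\end{equation}
For $s\gg eB$ the last fraction integrates to $eB\,[1+O(eB/s)]$.

Lorentz violation enters only through $s_e$ and $s_l$. At $q_z=0$ both equal $s$, so the center-of-mass LLL cross section is independent of $d^{(e)}$ and $d^{(l)}$ to all orders. The reason is that the term $-pd$ merely gives every LLL state of a flavor the same drift velocity. The factor $[1+2(d^{(e)}+d^{(l)})]^2$ of Ref.~\cite{cs} comes from an overall factor $1+d$ in each of its four spinors, which normalization removes. The factor $m_e^2$ in Eq.~(\ref{lll}) is the usual helicity suppression, since the incident spins are antiparallel.

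\subsection{Sum over the final levels}

Excited levels open at $\sqrt s\simeq m_l+\sqrt{m_l^2+2eB}$. For muons and the field quoted above, this is only $0.6$ MeV above threshold. We therefore sum over all final levels, keeping the incident pair in the LLL with $q_z=0$. The index $l$ on $m$, $d$ and $\varrho$ is dropped. Only $J_e^3$ is nonzero, and Eqs.~(\ref{master}) and (\ref{jv}) give
\begin{align}
\sigma&=\frac{16\pi\alpha^2m_e^2}{s^3\beta_e}\int_0^{s/4eB}\frac{e^{-u}\,\Phi(u)\,du}{(1-2eBu/s)^2},\label{sum}\\
\Phi&=eB\sum_{n\zeta n'\zeta'}\int dp\;\delta(\omega-E_{n\zeta}-E_{n'\zeta'})\,|J_l^3|^2.
\end{align}

This sum can be done in closed form when many levels are open. Average over $\sqrt s$ with a fixed smooth weight supported above threshold, which removes the singularities at the individual Landau thresholds. Then let $eB\to0$. Three identities for the displacement operator control the limit:
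\begin{gather}
\sum_{n'}I_{nn'}^2=1,\qquad\sum_{n'}(n'-n)^2I_{nn'}^2=(2n+1)u+u^2,\\
\sqrt n\,I_{nn'}=\sqrt{n'}\,I_{n-1,n'-1}+\sqrt u\,I_{n-1,n'}.
\end{gather}
At fixed $k$ and $u$, the second shows that $k'-k=O(\sqrt{eB})$. The second and third give $\sum_{n'}(I_{nn'}-I_{n-1,n'-1})^2=O(1/n)$. Moreover, $\epsilon$ and $q_\perp$ tend to zero. Therefore
\begin{equation}
\mathcal V^3\to I_{nn'}\left[\sigma_3(\tau_1+d)-i\varrho\omega\tau_3\right].
\end{equation}
The sum over $n'$ gives unity, and $eB\sum_n\to\int k\,dk$. The averaged $\Phi$ is bounded uniformly in $u$, so the limit may be taken under the integral in Eq.~(\ref{sum}).

With the spinors (\ref{spinors}), the squared current is
\begin{equation}
|J^3_l|^2\to\begin{cases}\left(\dfrac{tp}w+d\right)^2\sin^2\theta,&t'=t,\\[10pt]\dfrac{m^2}{w^2}\sin^2\dfrac{\theta+\theta'}2+\varrho^2s\,\dfrac{p^2}{w^2}\sin^2\dfrac{\theta-\theta'}2,&t'=-t.\end{cases}
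\end{equation}
Write $\Phi\to\frac s4(X_1+X_2)$ for these two contributions, and measure momenta in units of $\omega/2$. Define
\begin{equation}
r=\frac{2m}{\sqrt s},\qquad\beta=\sqrt{1-r^2},\qquad\beta_*=\sqrt{\beta^2+d^2r^2}.
\end{equation}

For $t'=t$ we have $E=1$. The two signs of $t$ are related by $p\to-p$, so we take $W=w+pd$. The variable $S=p+wd$ satisfies
\begin{equation}
\frac{\partial S}{\partial p}=\frac Ww,\qquad W^2=S^2+r^2(1-d^2),\qquad w=\frac{W-Sd}{1-d^2}.
\end{equation}
Changing variable and keeping the part even in $S$ gives
\begin{equation}
X_1=\int_{W<1}(1-W^2)\frac{S^2}{w^2}\,dp=\int_{-\beta_*}^{\beta_*}\frac{(\beta_*^2-S^2)S^2}{r^2+S^2}\,dS.
\end{equation}

For $t'=-t$, energy conservation gives $E,E'=1\pm wb$ and $k^2=(1-w^2)(1-b^2)$, with $w<1$. Since $WW'=b^2-w^2$,
\begin{equation}
EE'\sin^2\frac{\theta+\theta'}2=1-b^2,\qquad EE'\sin^2\frac{\theta-\theta'}2=w^2(1-b^2).
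\end{equation}
The integral over $k$ supplies the factor $EE'$, and thus
\begin{equation}
X_2=\int_{-\beta}^\beta(1-d^2p^2)\left(\frac{r^2}{r^2+p^2}+\varrho^2s\,p^2\right)dp.
\end{equation}

Both integrals are elementary. The result is $\sigma\to16\pi\alpha^2m_e^2\mathcal R/(3s^2\beta_e)$, where $\mathcal R=\frac34(X_1+X_2)$ is
\begin{equation}
\boxed{\begin{aligned}\mathcal R={}&\frac32(1+d^2r^2)\left[\beta_*+r\arctan\frac\beta r-r\arctan\frac{\beta_*}r\right]-\frac{\beta_*^3}2-\frac32d^2r^2\beta\\&+\frac12\varrho^2s\,\beta^3\left(1-\frac35d^2\beta^2\right)\end{aligned}}\label{R}
\end{equation}
At fixed $\beta>0$, its expansion is
\begin{equation}
\mathcal R=\frac{\beta(3-\beta^2)}2+\frac38\beta r^4d^4+\frac12\varrho^2s\,\beta^3\left(1-\frac35d^2\beta^2\right)+O(d^6).
\end{equation}

Three features deserve comment. First, at $d=0$ we recover the field-free cross section for antiparallel incident spins, including the known dipole term \cite{budny}. This checks the normalization of Eq.~(\ref{master}). Second, without an EDM the first LV correction is of fourth order. Third, for $s\gg eB$ the LLL share of the rate is
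\begin{equation}
\frac{\sigma_{00}}\sigma\simeq\frac{6\,eB\,K_l}{s^2\beta\,\mathcal R}.
\end{equation}
For muons at $\sqrt s=1$ TeV in the field quoted above, it is $4\times10^{-18}$ without an EDM, and $2\times10^{-10}$ even when the EDM dominates.

\section{Limits on Lorentz violation}\label{slim}

The center-of-mass rates just obtained are almost blind to $d$. Equation~(\ref{sf}) shows where the sensitivity lies: $s_l-s\simeq2\omega q_zd$ grows with the momentum of the pair. At large momentum even a spacelike photon can create a pair, so the Coulomb field of a fast nucleus radiates leptons. This section bounds that energy loss from below.

We set $B=\varrho=0$ and allow any small symmetric tensor $d^{\mu\nu}$. As in the model above, photons and nuclei have conventional dispersion relations. Define
\begin{equation}
d(\hat n)=d^{\mu\nu}n_\mu n_\nu,\qquad n^\mu=(1,\hat n),\qquad D=\max_{\hat n}|d(\hat n)|.
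\end{equation}
If only $d_{33}$ is present, then $D=|d_{33}|$ whatever the orientation of the axis.

\subsection{Energy loss of a nucleus}

By Eq.~(\ref{lag}), the field component with $\gamma_5=\pm1$ has the kinetic matrix $\gamma^\mu\mp d^{\nu\mu}\gamma_\nu$. Its ultrarelativistic particles and antiparticles both have energy
\begin{equation}
|\vec p\,|\left[1\pm d(\hat p)\right]+\frac{m^2}{2|\vec p\,|}.
\end{equation}
For either sign of $d(\hat n)$, one chirality is slower than light by $\delta=|d(\hat n)|$. We keep only pairs of this chirality. We consider directions with $\delta\ge D/2$, and work at leading order in $\delta$ with momenta of order $m/\sqrt\delta$. The LV corrections to the spinors and vertices then vanish as $\delta\to0$, while the energy shift must be retained.

A nucleus with charge $Ze$, velocity $V\hat n$ and Lorentz factor $\gamma$ supplies momentum $\vec q=\kappa\hat n+\vec q_T$ and energy $V\kappa$. The virtuality is $Q^2=q_T^2+\kappa^2/\gamma^2$. Let the lepton carry a fraction $x$ of $\vec q$ and momentum $\vec\ell$ transverse to $\vec q$. Energy conservation reads
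\begin{equation}
\frac{\ell^2+m^2}{x(1-x)}=2\delta\kappa^2-Q^2\equiv\hat s.\label{thr}
\end{equation}
With $\hat\beta=\sqrt{1-4m^2/\hat s}$, the phase space is
\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\,2\pi\,\delta(V\kappa-E_1-E_2)=\frac{\kappa^2}{2\pi}\int_{|2x-1|<\hat\beta}x(1-x)\,dx=\frac{\kappa^2\hat\beta(3-\hat\beta^2)}{24\pi}\ge\frac{\kappa^2\hat\beta}{12\pi}.
\end{equation}

In Coulomb gauge the scalar potential is $ZeF(Q)/\kappa^2$, where $F$ is the elastic charge form factor. The Weyl spinors of the lepton and of the hole point along the two nearly parallel momenta. Their overlap is therefore $J^0=1$, while their current transverse to $\vec q$ is linear in $\vec\ell$. The interference between the scalar and vector potentials cancels in the integral over the direction of $\vec\ell$. Dropping the positive transverse term, the golden rule gives the energy lost per unit length,
\begin{equation}
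\mathcal P\ge\int\frac{d^3q}{(2\pi)^3}\,\kappa\,\frac{Z^2e^4F^2}{\kappa^4}\,\frac{\kappa^2\hat\beta}{12\pi}=\frac{Z^2\alpha^2}{6\pi}\int\frac{d\kappa}\kappa\int_{\kappa^2/\gamma^2}dQ^2\,F^2\hat\beta .\label{loss}
\end{equation}

No detailed nuclear model is needed. For a nonnegative charge density, $\sin z/z\ge1-z^2/6$ implies $F\ge1-Q^2r_{\rm rms}^2/6$. Stable nuclei up to iron have $r_{\rm rms}<3.9$ fm \cite{radii}. Hence $F>1/3$ for $Q\le Q_0\equiv0.1$ GeV.

Define $\kappa_0$ by $2\delta\kappa_0^2=1.2\,(4m^2+Q_0^2)$. Suppose that the nucleus has mass at most $M_{\rm Fe}=52.1$ GeV and energy
\begin{equation}
\mathcal E\ge M_{\rm Fe}\,\kappa_0/Q_0.\label{cond}
\end{equation}
Then $\gamma\ge\kappa_0/Q_0$, and the domain of Eq.~(\ref{loss}) contains the region
\begin{equation}
\kappa=z\kappa_0,\qquad0.95\le z\le1,\qquad z^2Q_0^2\le Q^2\le Q_0^2.
\end{equation}
In this region $\hat s\ge1.083\times4m^2$, so $\hat\beta>1/4$. Recoil is negligible, since $\kappa/\mathcal E\le Q_0/M_{\rm Fe}<2\times10^{-3}$. Using $\int_{0.95}^1(1-z^2)\,dz/z>1/400$, we obtain
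\begin{equation}
\mathcal P>\frac{Z^2\alpha^2Q_0^2}{6\pi\cdot9\cdot4\cdot400}>9\times10^3\ {\rm GeV/m}.
\end{equation}

If Eq.~(\ref{cond}) holds on arrival, it also holds along the preceding straight path. The nucleus would have lost more than $10^{15}$ GeV in the last astronomical unit, and more than the Planck energy in the last parsec. Galactic deflection is negligible over such distances. An observed nucleus must therefore violate Eq.~(\ref{cond}), which means
\begin{equation}
|d(\hat n)|<0.6\left(1+\frac{4m^2}{Q_0^2}\right)\frac{M_{\rm Fe}^2}{\mathcal E^2}.\label{dir}
\end{equation}

\subsection{Limits on all components}

The joint Auger and Telescope Array sample contains about 1000 events above 40 EeV on the Auger energy scale, which is uncertain by 14\%. The events cover the whole sky and are nearly isotropic \cite{sky}. We adopt the following observational input: \emph{every cap of radius $30^\circ$ contains a nucleus, no heavier than iron, with $\mathcal E>30$ EeV.} The coverage is inferred from the published flux and exposures rather than from an event list. These correspond to about ten or more events per cap even in the less exposed north.

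On a great circle, $d(\hat n)$ is a trigonometric polynomial $g(\phi)$ of degree at most two, with $|g|\le D$. The Bernstein--Szeg\H o inequality states that $g'^2+4g^2\le4D^2$ \cite{be}. Integrating it from a direction where $|g|=D$ gives $|g|\ge D\cos2\phi$ at angular distance $\phi\le45^\circ$. Some observed nucleus therefore moves in a direction with $|d(\hat n)|\ge D/2$. Applying Eq.~(\ref{dir}) to that nucleus gives
\begin{equation}
\boxed{D^{(\mu)}<2.0\times10^{-17},\qquad D^{(\tau)}<4.6\times10^{-15}}\label{bounds}
\end{equation}

The trace of $d^{\mu\nu}$ is Lorentz invariant and drops out of $d(\hat n)$. For the traceless part, $\sum_jd^{jj}=d^{00}$. Evaluating $d(\hat n)$ at $\pm\hat e_j$ and $\pm(\hat e_j\pm\hat e_k)/\sqrt2$ then gives
\begin{equation}
|d^{00}|\le\tfrac34D,\qquad|d^{0j}|\le\tfrac12D,\qquad|d^{jk}|\le D\ \ (j\ne k),\qquad|d^{jj}|\le\tfrac54D.
\end{equation}
These limits hold simultaneously for the nine components.

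Table~\ref{tab} collects the results. It also shows what the photon-decay method of Ref.~\cite{altschul} would give with the 3.7 PeV photons recently used by LHAASO to test LV \cite{lhaaso}. Setting $Q=0$ in Eq.~(\ref{thr}), that method yields $|d(\hat n)|<2m^2/E_\gamma^2$ along one line of sight. Equation~(\ref{bounds}) is about two orders of magnitude stronger and covers all directions.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Quantity and method&Muon&Tau\\\hline
$d_{33}$, EDM estimate \cite{cs}&$6.65\times10^{-12}$&$7.6\times10^{-6}$\\\hline
$|d(\hat n)|$ in one direction, photon decay at 3.7 PeV&$1.6\times10^{-15}$&$4.6\times10^{-13}$\\\hline
$|d_{33}|$ for any axis, this work&$2.0\times10^{-17}$&$4.6\times10^{-15}$\\\hline
Each of the nine components, this work&$2.5\times10^{-17}$&$5.8\times10^{-15}$\\\hline
\end{tabular}
\caption{Upper limits on the LV coefficients of the heavy leptons.}\label{tab}
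\end{table}

Other methods remain more sensitive in particular cases. Muon spin precession constrains certain combinations of coefficients more strongly \cite{gkv}. In an $SU(2)_L$-invariant theory, the left-handed combination $c+d$ is shared with the neutrinos and can be tested there, although the right-handed combination $c-d$ cannot \cite{su2}. Our argument uses no electroweak relation and applies to both chiralities. If a tensor $c^{\mu\nu}$ of comparable size is present, the left side of Eq.~(\ref{dir}) becomes $c^{\mu\nu}n_\mu n_\nu+|d(\hat n)|$.

\section{Conclusions}\label{sconc}

The Dirac equation with a magnetic field, the coefficient $d_{33}$ and an EDM was solved exactly. This gave the one-photon cross section for $e^+e^-\to l^+l^-$ between arbitrary Landau levels. In the lowest level, Lorentz violation only replaces $s$ by $(\omega+q_zd_{33})^2-q_z^2$ in each lepton factor, and it has no effect at $q_z=0$. For the same incident pair, the weak-field sum over final levels depends on $d_{33}$ first through $d_{33}^4$ and $\varrho^2d_{33}^2$. Loop corrections and $Z$ exchange were not included.

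The coefficient matters instead for highly boosted pairs, which cosmic-ray nuclei would emit. This leads to two-sided limits near $10^{-17}$ for the muon and a few times $10^{-15}$ for the tau, on every symmetric traceless component of $d_{\mu\nu}$. They assume that $d_{\mu\nu}$ is the only source of LV and use the observational input of Sec.~\ref{slim}. They require no relation between Lorentz violation and the EDM.

\begin{thebibliography}{99}

\bibitem{sme} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D {\bf 58}, 116002 (1998).

\bibitem{tables} V. A. Kosteleck\'y and N. Russell, Rev. Mod. Phys. {\bf 83}, 11 (2011).

\bibitem{su2} A. Crivellin, F. Kirk and M. Schreck, ``Implications of $SU(2)_L$ gauge invariance for constraints on Lorentz violation,'' arXiv:2009.01247.

\bibitem{tiwari} A. Tiwari and B. K. Patra, ``Lowest-order electron-electron and electron-muon scattering in a strong magnetic field,'' arXiv:1808.04236.

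\bibitem{haghighat} M. Haghighat, I. Motie and Z. Rezaei, ``Charged lepton electric dipole moment enhancement in the Lorentz violated extension of the standard model,'' arXiv:1308.1249.

\bibitem{sis} M. H. Sis, B. Mirza and A. K. B. Sefidi, Ann. Phys. {\bf 448}, 169173 (2023).

\bibitem{cs} D. S. Cabral and A. F. Santos, ``Exploring the impact of magnetic fields, Lorentz violation and EDM on $e^+e^-\to l^+l^-$ scattering,'' arXiv:2408.16790.

\bibitem{kt} A. Kostenko and C. Thompson, ``QED phenomena in an ultrastrong magnetic field. II,'' arXiv:1904.03325.

\bibitem{hty} K. Hattori, H. Taya and S. Yoshida, ``Di-lepton production from a single photon in strong magnetic fields: vacuum dichroism,'' JHEP {\bf 01}, 093 (2021).

\bibitem{kiuru} O. Kiuru, J. N\"attil\"a, R. Paatelainen and A. Vuorinen, ``QED cross sections in strong magnetic fields,'' arXiv:2603.25491.

\bibitem{ctree} ``Tree-level effects of the Lorentz-violating coefficient $c^{\mu\nu}$ in $e^+e^-\to\mu^+\mu^-$ and Bhabha scattering,'' arXiv:2612.23295.

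\bibitem{cg} S. Coleman and S. L. Glashow, Phys. Rev. D {\bf 59}, 116008 (1999).

\bibitem{gm} O. Gagnon and G. D. Moore, Phys. Rev. D {\bf 70}, 065002 (2004).

\bibitem{altschul} B. Altschul, ``Astrophysical limits on Lorentz violation for all charged species,'' arXiv:hep-ph/0610324.

\bibitem{enp} C. A. Escobar, J. P. Noordmans and R. Potting, ``Cosmic-ray fermion decay through tau-antitau emission with Lorentz violation,'' arXiv:1804.07586.

\bibitem{klp} V. A. Kosteleck\'y, C. D. Lane and A. G. M. Pickering, Phys. Rev. D {\bf 65}, 056006 (2002).

\bibitem{fzk} I. E. Frolov, V. Ch. Zhukovsky and K. G. Klimenko, ``Chiral density waves in quark matter within the Nambu--Jona-Lasinio model in an external magnetic field,'' arXiv:1007.2984.

\bibitem{budny} R. Budny, B. Kayser and J. Primack, Phys. Rev. D {\bf 15}, 1222 (1977).

\bibitem{radii} I. Angeli and K. P. Marinova, At. Data Nucl. Data Tables {\bf 99}, 69 (2013).

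\bibitem{sky} J. Biteau {\it et al.} (Pierre Auger and Telescope Array Collaborations), ``Covering the celestial sphere at ultra-high energies,'' arXiv:1905.04188.

\bibitem{be} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, 1995), Sec.~5.1.

\bibitem{lhaaso} Z. Cao {\it et al.}, ``Constraints on Lorentz invariance violation from PeV gamma rays of Cygnus X-3 observed by LHAASO,'' arXiv:2611.14028.

\bibitem{gkv} A. H. Gomes, V. A. Kosteleck\'y and A. J. Vargas, ``Laboratory tests of Lorentz and CPT symmetry with muons,'' arXiv:1407.7748.

\end{thebibliography}

\end{document}
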